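# A spherical zeta integral with a natural boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakellaridis conjectured that the zeta integrals attached to an affine spherical variety have meromorphic continuation, and proposed the intersection complex of the arc space as the basic function. W.-W. Li made global continuation and local rationality axioms of his theory of Schwartz spaces. We show that both fail for this basic function. The variety is the hypersurface $Q(u)=x_1x_2x_3x_4$, where $Q$ is a split quadratic form in five variables. Over every number field we exhibit a cusp form whose zeta integral is an explicit infinite product of Hecke $L$-functions with a natural boundary. Its unramified local factors are not rational.

## 1. Introduction

The integrals of Tate and Godement–Jacquet, and those of the doubling method, all pair an automorphic form with a theta series on an affine spherical variety. The hope behind [Sak, Li] is that every such variety behaves as these do. The goal of this work is to show that this is not so.

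### 1.1 Review of prior works

**Zeta integrals and spherical varieties.** Let $X^+\hookrightarrow X$ be an affine spherical embedding of a split reductive group $G$ over a number field. Sakellaridis [Sak, Conjecture 3.2.4] predicts a Schwartz space on $X^+(\mathbb A)$ whose theta series, integrated against cusp forms, continue meromorphically in the twisting parameter $\lambda$. This is Axiom 8.2.3 of [Li]. Its local counterpart, Axiom 4.4.1 of [Li], requires the non-Archimedean zeta integrals to be rational.

**Basic functions.** The basic function proposed in [Sak] is a trace of Frobenius on an intersection complex. It was defined in general, through arc spaces, in [BNS]. It yields $L$-factors for toric varieties and $L$-monoids [BNS] and for the varieties of [BFGM]. Sakellaridis and Wang [SW] computed it when the dual group of $X$ is that of $G$.

Varieties with spherical roots of type N are left aside in [SW, BZSV], as they are not expected to be directly related to $L$-functions. They are covered by the continuation conjecture, however, and include the symmetric bilinear forms of [Li, Example 6.3.4].

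**Multiple Dirichlet series.** Natural boundaries are expected for the series that encode higher moments of quadratic $L$-functions [DGH]. The series of affine type $D_4^{(1)}$ was studied in [BD]. Diaconu and Paşol [DP] characterized such series by a local–global duality and a weight bound. Whitehead [Wh] derived functional equations and residues from these axioms, and Sawin [Saw] realized the coefficients by perverse sheaves. Diaconu, Paşol and Popa [DPP] evaluated a residue of the $D_4^{(1)}$ series as an infinite product.

### 1.2 Main results

Let $V$ be the five-dimensional space of vectors $u=(u_+,w,u_-)$, with the forms
$$Q(u)=Q_0(w)-u_+u_-,\qquad Q_0(w)=w_0^2+w_1w_2 .$$
Put
$$X=\{(u,x):Q(u)=x_1x_2x_3x_4\},\qquad T=\{(r,r_1,\dots,r_4)\in\mathbb G_m^5: r^2=r_1r_2r_3r_4\}.$$
The group $G=\mathrm{SO}(V)\times T$ acts by $(u,x)\mapsto(r\,ug,\ r_1x_1,\dots,r_4x_4)$. Its open orbit is $X^+=\{x_1x_2x_3x_4\neq0\}$. This embedding satisfies the geometric axiom of [Li] (§2.1).

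For a test function $\xi$ and a cusp form $\phi$, the zeta integral in the half-density normalization of [Li] is
$$Z_\lambda(\phi\otimes\xi)=\int_{G(F)\backslash G(\mathbb A)}\phi(g,r)\,|r|^{5/2}\prod_{i=1}^4|r_i|^{\lambda_i}\sum_{\gamma\in X^+(F)}\xi(\gamma(g,r))\,dg\,dr,\qquad\lambda\in\mathbb C^4 .$$
Let $\xi_{\mathfrak p}^\circ$ be the basic function given by the intersection complex (§2.2). Let $e_1,\dots,e_4$ be the standard basis of $\mathbb Z^4$. Write $\delta=(1,1,1,1)$ and $|d|=\sum d_i$, and set
$$\Delta=\{e_i+e_l+k\delta: i<l,\ k\ge0\}\cup\{2e_i+2k\delta:k\ge0\}\cup\{-2e_i+2k\delta:k\ge1\}.$$

**Theorem 1.1.** *Let $F$ be a number field. There exist a form $\phi$ in an irreducible cuspidal automorphic representation of $G(\mathbb A)$, a Hecke character $\eta$ of finite order, a finite set $S$ of places, and $\xi_S\in C_c^\infty(X^+(F_S))$ with the following properties. Put $\xi=\xi_S\otimes\bigotimes_{\mathfrak p\notin S}\xi_{\mathfrak p}^\circ$.*

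1. *When all $\operatorname{Re}\lambda_i$ are large, $Z_\lambda(\phi\otimes\xi)$ converges absolutely and equals*
$$Z_S(\lambda)\prod_{d\in\Delta}L^S\big(\tfrac12+\langle d,\lambda\rangle,\eta^{|d|/2}\big)\prod_{k\ge1}L^S\big(2k\langle\delta,\lambda\rangle,\eta^{4k}\big)\,L^S\big(1+2k\langle\delta,\lambda\rangle,\eta^{4k}\big),$$
*where $Z_S$ is entire and not identically zero.*
2. *It extends meromorphically to $\operatorname{Re}\langle\delta,\lambda\rangle>0$. It does not extend meromorphically across any point of the hyperplane $\operatorname{Re}\langle\delta,\lambda\rangle=0$.*

**Theorem 1.2.** *For each $\mathfrak p\notin S$, the Euler factor at $\mathfrak p$ of this product is the local zeta integral of $\xi^\circ_{\mathfrak p}$ against a coefficient of an irreducible unramified representation of $G(F_{\mathfrak p})$. It is not a rational function of the $N\mathfrak p^{-\lambda_i}$.*

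Every Schwartz space considered in [Sak, Li] contains $C_c^\infty(X^+)$. So Conjecture 3.2.4 of [Sak] and Axiom 8.2.3 of [Li] are false for the intersection-complex basic functions, however the other test functions are chosen. Likewise, no space containing $\xi^\circ_{\mathfrak p}$ satisfies Axiom 4.4.1 of [Li]. We make no claim about other basic functions, or about varieties without roots of type N.

### 1.3 Structure of this article

- In §2 we construct finite-dimensional models of the arc space of $X$.
- In §3 we show that the Radon transform of the basic function obeys axioms of the kind in [DP] for $D_4^{(1)}$, and deduce its functional equations. The inductive method follows [DP, Wh].
- In §4 we evaluate the local integral. The resulting product is the residue formula of [DPP]. We prove it directly, so §§3–4 do not depend on these papers.
- In §5 we unfold the global integral against a theta lift of a cuspidal unary theta series.

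The new points are that this affine Weyl group governs the singularities of a spherical arc space, and that the residue is the zeta integral of a cusp form.

### 1.4 Conventions

In §§2–4, $q$ is an odd prime power, $v=q^{-1/2}$, and $\chi$ is the quadratic character of $\mathbb F_q^\times$. We fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. The letter $p$ denotes a monic irreducible polynomial in $\mathbb F_q[t]$. A subscript $p$ means that a quantity is computed over the residue field of $p$.

A quantity computed over all the fields $\mathbb F_{q^\nu}$ is a sequence in $\nu$. Let $\mathbb K$ be the ring of sequences $\nu\mapsto\sum m_i\beta_i^\nu$, with $m_i\in\mathbb Z$ and $\beta_i\in\mathbb C^\times$. It contains $v$ and all Frobenius traces. It has an involution $b\mapsto\bar b$ that inverts each $\beta_i$.

We write $b=O(v^2)$ if every $\beta_i$ occurring in $b$ has $|\beta_i|\le q^{-1}$. Then
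$$b=O(v^2)\ \text{ and }\ \bar b=qb\quad\Longrightarrow\quad b=0, \tag{1.1}$$
since $\bar b$ involves only numbers of modulus $\ge q$, and $qb$ only numbers of modulus $\le1$.

The plethystic exponential is defined by $\operatorname{Exp}(\beta y^d)=(1-\beta y^d)^{-1}$ and $\operatorname{Exp}(f+g)=\operatorname{Exp}f\cdot\operatorname{Exp}g$. Its inverse is $\operatorname{Log}$. Both commute with the involution. For a series $f$ over $\mathbb K$ with constant term $1$,
$$\prod_p f_p(y^{\deg p})=\operatorname{Exp}(q\operatorname{Log}f). \tag{1.2}$$

## 2. Geometric background

### 2.1 The spherical embedding

The hypersurface $X$ is singular exactly where $u=0$ and two of the $x_i$ vanish. Hence it is normal. A Borel subgroup has the open orbit $\{u_+x_1x_2x_3x_4\ne0\}$, so $X$ is spherical.

The stabilizer of $(u,x)\in X^+$ is isomorphic to $\mathrm O(u^\perp)$. Thus $X^+$ is an affine symmetric space, and in particular is wavefront. The monoid of relative invariants is freely generated by the $x_i$, and their zero loci cover $X\smallsetminus X^+$. This is Axiom 2.4.3 of [Li].

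The residue form on $X$ has eigencharacter $r^5$. We use its square root to identify half-densities with functions, which accounts for the factor $|r|^{5/2}$ in $Z_\lambda$.

### 2.2 The basic function

Let $\mathfrak o=\mathbb F_q[[t]]$, and let $\gamma\in X(\mathfrak o)$ be an arc lying generically in $X^+$. By the theorem of Grinberg–Kazhdan and Drinfeld [Dr], the formal neighborhood of $\gamma$ in the arc space is a product $\widehat Y_y\times\operatorname{Spf}\mathbb F_q[[s_1,s_2,\dots]]$, with $Y$ of finite type.

Let $\mathrm{IC}_Y$ be the intersection complex, normalized to be the constant sheaf in degree $0$ on a dense open set. The trace of Frobenius on its stalk at $y$ does not depend on the model [BNS, §1]. This trace is the value $\Phi(\gamma)$ of the *IC function*. Our models are equidimensional, so the other usual normalization differs only by an overall shift and twist on each model.

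For $\gamma=(u,x)$, put
$$j=\operatorname{val}u,\qquad d=(\operatorname{val}x_i)_i,\qquad n=|d|,\qquad m=x_1x_2x_3x_4,$$
and let $\varepsilon=\pm1$ be the value of $\chi$ on the leading coefficient of $m$. Then $0\le j\le n/2$. By Witt's theorem, $(j,d,\varepsilon)$ determines the $G(\mathfrak o)$-orbit of $\gamma$. So we write $\Phi(j,d,\varepsilon)$, and define $c_i(d,\varepsilon)$ by
$$\Phi(j,d,\varepsilon)=\sum_{i=0}^jc_i(d,\varepsilon).$$

Two properties are immediate.

- If $j=0$, or if at most one $d_i$ is nonzero, the arc lies in the smooth locus and $\Phi=1$.
- If $n$ is odd, $\Phi$ does not depend on $\varepsilon$. Indeed, $\Phi$ is invariant under the substitutions $t\mapsto ct$.

At a place $\mathfrak p$ of a number field with residue field $\mathbb F_q$, the basic function $\xi_{\mathfrak p}^\circ$ is supported on integral points. It is given there by the same function of $(j,d,\varepsilon)$, as in [Sak].

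### 2.3 Finite-dimensional models

Put
$$\kappa(z)=\frac{1-v^2z^2}{1-z/v},\qquad B_{n,\varepsilon}(z)=\begin{cases}z,&n\text{ odd},\\[2pt] z^2\,\dfrac{1-\varepsilon v/z}{1-\varepsilon vz},&n\text{ even}.\end{cases}$$

**Lemma 2.1.** *Let $m\in\mathfrak o$ have valuation $n$ and sign $\varepsilon$. Then*
$$N_m(z):=\sum_{j\ge0}v^{3j}z^j\,\#\{w\in(\mathfrak o/t^j)^3:Q_0(w)\equiv m\}=\kappa(z)\,\frac{1-z^nB_{n,\varepsilon}(z)}{1-z^2}.$$
*In particular the number of solutions modulo $t^j$ is at most $C_jq^{2j}$, with $C_j$ depending only on $j$.*

*Proof.* If $n=0$, there are $q^2+\varepsilon q$ solutions modulo $t$, and each lifts in $q^2$ ways at each step. This gives $N_m=\kappa/(1-\varepsilon vz)$.

If $n\ge1$, the $q^2-1$ nonzero solutions modulo $t$ lift in the same way. The solutions divisible by $t$ contribute $v^3z+z^2N_{m/t^2}$, where the last term is absent for $n=1$. Summing gives $N_m=\kappa+z^2N_{m/t^2}$, and the formula follows by induction. ∎

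Let $\mathbf d=(j,d)\in\mathbb N^5$ and $c\in\mathbb F_q^\times$. A *tuple of degree $\mathbf d$* is a tuple $f=(f_0,\dots,f_4)$ of monic polynomials of degrees $j,d_1,\dots,d_4$. We write $m_f=f_1f_2f_3f_4$, and $\mathbf d_p(f)\in\mathbb N^5$ for the vector of valuations at $p$. Define the scheme
$$Y=Y^c_{\mathbf d}=\{(f,w): w\in(\mathbb F_q[t]/f_0)^3,\ Q_0(w)\equiv c\,m_f\bmod f_0\}.$$
A point $y$ of $Y$, with a lift of $w$, determines at each $p$ the arc
$$\gamma_p(y)=\Big(\big(f_0,\ w,\ (Q_0(w)-cm_f)/f_0\big),\ (cf_1,f_2,f_3,f_4)\Big).$$

**Proposition 2.2.** *The scheme $Y$ is geometrically irreducible of dimension $3j+n$. For $y\in Y(\mathbb F_q)$, the trace of Frobenius on $\mathrm{IC}_Y$ at $y$ is $\prod_p\Phi_p(\gamma_p(y))$.*

*Proof.* The scheme $Y$ is cut out by $j$ equations in an affine space of dimension $4j+n$. By Lemma 2.1, the fibres of $(f,w)\mapsto f$ have dimension at most $2j$. So every component has dimension $3j+n$ and dominates the space of tuples. The geometric generic fibre is a product of $j$ smooth quadric surfaces, which proves irreducibility.

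For the second assertion we follow [Dr]. In an infinitesimal deformation of $y$, Hensel's lemma factors each $f_i$ into its $p$-parts $f_{i,p}$. The congruence at $p$ becomes
$$Q_0(w)\equiv(\text{unit})\cdot f_{1,p}f_{2,p}f_{3,p}f_{4,p}\pmod{f_{0,p}} .$$
Since $q$ is odd, this unit is a constant $c_p$ times the square of a unique unit reducing to $1$. Dividing $w$ by that square root separates the places. Hence $\widehat Y_y$ is the product over $p$ of the Weil restrictions of completions of the schemes $Y^{c_p}_{\mathbf d_p(f)}$.

Now deform the arc $\gamma_p(y)$. Weierstrass preparation writes $u_+$ and each $x_i$ as a unit times a distinguished polynomial. Weierstrass division reduces $w$ modulo $u_+$. The coordinate $u_-$ exists exactly when the congruence above holds, and is then unique. The units and the quotient in the division are free parameters.

So the same completion is a model of the arc $\gamma_p(y)$. The assertion follows from the Künneth formula and Artin approximation. ∎

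**Proposition 2.3.** *Suppose $j\le n/2$. In $\mathbb K$ we have*
$$\sum_{y\in Y(\mathbb F_q)}\operatorname{tr}(\mathrm{Fr},\mathrm{IC}_{Y,y})=q^{3j+n}\,\overline{\Phi(j,d,\chi(c))}.$$
*If $n\ge2$, then $v^{3j+n}\Phi(j,d,\chi(c))=O(v^2)$.*

*Proof.* Represent $w$ by polynomials of degree $<j$. Let $s\in\mathbb G_m$ act by
$$f_i(t)\mapsto s^{2\deg f_i}f_i(t/s^2),\qquad w(t)\mapsto s^nw(t/s^2).$$
All coordinates have positive weight. So $Y$ is a cone with vertex $o=((t^j,t^{d_1},\dots,t^{d_4}),0)$. By Proposition 2.2, the trace at $o$ is $\Phi(j,d,\chi(c))$.

On a cone, $R\Gamma(Y,\mathrm{IC}_Y)=\mathrm{IC}_{Y,o}$, as in [KL]. Poincaré duality and the trace formula give the first assertion.

Translations of $t$ move $o$ along a curve, on which the stalks of $\mathrm{IC}_Y$ are all isomorphic. If $\dim Y\ge2$, the support condition therefore places $\mathrm{IC}_{Y,o}$ in degrees $\le\dim Y-2$. By purity [BBD, §5], its cohomology in degree $i$ has weights $\le i$. This proves the bound. ∎

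## 3. Functional equations

All inductions in this section run over all finite fields of odd order at once. The *height* of $\mathbf d=(j,d)$ is $j+n$.

### 3.1 The Radon transform

**Definition 3.1.** A power series $A(z)$ has *type $(n,\varepsilon)$* if the following holds.

- For $n$ odd, $A$ is a polynomial with $z^{n-1}A(1/z)=A(z)$.
- For $n$ even, $P=(1-\varepsilon vz)A$ is a polynomial with $z^nP(1/z)=P(z)$.

It has *dual type $(n,\varepsilon)$* if the same holds with $v^{-1}$ in place of $v$. In either case $A$ is determined by its coefficients of degree $\le n/2$.

Define numbers $a(j,d,\varepsilon)$, for all $j\ge0$, by
$$A_{d,\varepsilon}(z)=\sum_{j\ge0}a(j,d,\varepsilon)z^j:=\frac{v^n}{1-z^2}\sum_{0\le i\le n/2}c_i(d,\varepsilon)\,v^{3i}\big(z^i-z^{n-i}B_{n,\varepsilon}(z)\big). \tag{3.1}$$

**Lemma 3.2.**

1. *$A_{d,\varepsilon}$ has type $(n,\varepsilon)$.*
2. *Modulo terms of degree $>n/2$,*
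$$\sum_jv^{3j+n}\Phi(j,d,\varepsilon)z^j\equiv\frac{1-z^2}{1-v^3z}A_{d,\varepsilon}(z).$$
3. *For $x\in\mathfrak o^4$ with invariants $(d,\varepsilon)$,*
$$\sum_{j\ge0}v^{3j+n}z^j\sum_{\substack{w\in(\mathfrak o/t^j)^3\\Q_0(w)\equiv m}}\Phi\big((t^j,w,(Q_0(w)-m)/t^j),x\big)=\kappa(z)A_{d,\varepsilon}(z).$$
4. *$a(\mathbf d,\varepsilon)=O(v^2)$ whenever $\mathbf d$ has height at least $2$.*

*Proof.* Assertion (1) holds for each summand of (3.1). For (2), note that $z^{n-i}B_{n,\varepsilon}$ has only terms of degree $>n/2$.

For (3), write $\Phi=\sum_ic_i\mathbf 1_{\operatorname{val}u\ge i}$. After dividing $u$ by $t^i$, the $i$-th indicator function contributes $v^{n+3i}z^iN_{m/t^{2i}}(z)$. Now apply Lemma 2.1.

For (4), suppose first that $n\ge2$. Proposition 2.3 and (2) give the bound for $j\le n/2$, and (1) extends it to all $j$. For $n=0$ and $n=1$ we have $A_{d,\varepsilon}=(1-\varepsilon vz)^{-1}$ and $A_{d,\varepsilon}=v$ respectively. ∎

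### 3.2 Local–global duality

For nonzero $m\in\mathbb F_q[t]$, let $\varepsilon_p(m)$ be the quadratic residue symbol of $m/p^{\operatorname{val}_pm}$ modulo $p$.

**Lemma 3.3.** *Let $m$ have degree $n$ and leading coefficient $c$. For each $p$, let $A_p$ have type $(\operatorname{val}_pm,\varepsilon_p(m))$ over the residue field of $p$, with constant term $1$ for almost all $p$. Then $\prod_pA_p(z^{\deg p})$ has dual type $(n,\chi(c))$.*

*Proof.* Write $m=m_0m_1^2$, with $m_0$ squarefree of degree $n_0$ and $m_1$ monic. The product equals a symmetric polynomial of formal degree $n-n_0$ times
$$L(z)=\prod_{p\nmid m_0}\big(1-\varepsilon_p(m_0)(vz)^{\deg p}\big)^{-1}.$$
We apply the functional equation of the curve $y^2=m_0$.

- If $n_0$ is odd, $L$ is symmetric of degree $n_0-1$.
- If $n_0>0$ is even, $L$ is $(1-\chi(c)vz)$ times a symmetric polynomial of degree $n_0-2$. Moreover $(1-\chi(c)vz)(1-\chi(c)z/v)$ is symmetric of degree $2$.
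- If $n_0=0$, then $L=(1-\chi(c)z/v)^{-1}$.

In each case $L$ has dual type $(n_0,\chi(c))$, and the lemma follows. ∎

**Proposition 3.4.** *For all $\mathbf d\in\mathbb N^5$ and $c\in\mathbb F_q^\times$,*
$$\overline{a(\mathbf d,\chi(c))}=\sum_{\deg f=\mathbf d}\ \prod_pa_p\big(\mathbf d_p(f),\varepsilon_p(cm_f)\big). \tag{3.2}$$

*Proof.* Fix $d$, and let $A^{\mathrm{gl}}(z)$ be the generating series in $j$ of the right side. It is a sum, over $f_1,\dots,f_4$, of products as in Lemma 3.3. So it has dual type $(n,\chi(c))$. The same is true of $\overline{A_{d,\chi(c)}}$. It therefore suffices to compare coefficients of degree $\le n/2$.

We have $\prod_p\kappa_p(z^{\deg p})=(1-z^2)/(1-v^{-3}z)$. By Proposition 2.2 and Lemma 3.2(3),
$$\sum_jv^{3j+n}z^j\sum_{y\in Y^c_{(j,d)}(\mathbb F_q)}\operatorname{tr}(\mathrm{Fr},\mathrm{IC}_y)=\frac{1-z^2}{1-v^{-3}z}A^{\mathrm{gl}}(z).$$
In degrees $\le n/2$, Proposition 2.3 and Lemma 3.2(2) identify the left side with $\frac{1-z^2}{1-v^{-3}z}\overline{A_{d,\chi(c)}}(z)$. ∎

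From now on write $a(\mathbf d)=a(\mathbf d,+1)$, and put $a(\mathbf d)=0$ outside $\mathbb N^5$.

**Corollary 3.5.** *We have $a(j,d,\varepsilon)=\varepsilon^ja(j,d)$. If $j$ and $n$ are both odd, then $a(j,d)=0$.*

*Proof.* The first claim is clear in height $\le1$. We proceed by induction on the height.

In (3.2), the $q$ tuples consisting of powers of a single linear polynomial contribute $q\,a(\mathbf d,\chi(c))$. In every other term, all the $\mathbf d_p(f)$ have smaller height. By induction, such a term equals $\chi(c)^j$ times its value at $c=1$.

Thus $b=a(\mathbf d,\chi(c))-\chi(c)^ja(\mathbf d)$ satisfies $\bar b=qb$. Lemma 3.2(4) and (1.1) give $b=0$.

The second claim follows, because $a(j,d,\varepsilon)$ is independent of $\varepsilon$ when $n$ is odd. ∎

### 3.3 Reflections

View $\mathbb Z^5$ as the root lattice of type $D_4^{(1)}$. Its standard basis $\alpha_0,\dots,\alpha_4$ consists of the simple roots, with $\alpha_0$ the central node. Thus
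$$(\mathbf d,\alpha_0)=2j-n,\qquad(\mathbf d,\alpha_i)=2d_i-j\quad(1\le i\le4).$$
Put $s_i\mathbf d=\mathbf d-(\mathbf d,\alpha_i)\alpha_i$. The radical of the form is generated by $\boldsymbol\delta=(2,\delta)$.

**Proposition 3.6.** *For $0\le i\le4$ and $\mathbf d\in\mathbb Z^5$,*
$$a(\mathbf d)=\begin{cases}v\,a(\mathbf d-\alpha_i)+a(s_i\mathbf d)-v\,a(s_i\mathbf d-\alpha_i),&(\mathbf d,\alpha_i)\text{ even},\\ a(s_i\mathbf d-\alpha_i),&(\mathbf d,\alpha_i)\text{ odd}.\end{cases} \tag{3.3}$$

*Proof.* For $i=0$ this restates Lemma 3.2(1). By symmetry it remains to treat $i=1$. For $\mathbf e=(j,d_2,d_3,d_4)$, we must show that
$$A^{\mathbf e}(z)=\sum_{d_1}a(j,d_1,d_2,d_3,d_4)z^{d_1}$$
has type $(j,+1)$.

If $j=0$, then $A^{\mathbf e}=v^{|\mathbf e|}/(1-vz)$. If $\mathbf e=(1,0,0,0)$, then $A^{\mathbf e}=v$, by (3.1) with $\Phi=1$. So assume $|\mathbf e|\ge2$, and argue by induction on $|\mathbf e|$.

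Take $c=1$ in (3.2). By Corollary 3.5, the term of $f$ is
$$\prod_pa_p(\mathbf d_p(f))\,\varepsilon_p(m_f)^{\operatorname{val}_pf_0}.$$
It vanishes unless every product $\operatorname{val}_pf_0\cdot\operatorname{val}_pm_f$ is even. So quadratic reciprocity rewrites it as
$$\chi(-1)^{jn}\prod_pa_p(\mathbf d_p(f))\,\varepsilon_p(f_0)^{\operatorname{val}_pm_f}.$$
Fix $(f_0,f_2,f_3,f_4)$, with valuation vector $\mathbf e_p$ at $p$. Summing over $f_1$ with weight $z^{\deg f_1}$ gives
$$\pm\prod_pA_p^{\mathbf e_p}\big(\varepsilon_p(f_0)(\chi(-1)^jz)^{\deg p}\big).$$
If all $|\mathbf e_p|<|\mathbf e|$, this has dual type $(j,+1)$, by induction and Lemma 3.3. The sign $\chi(-1)^j$ is harmless: for odd $j$ the series is a symmetric polynomial of even formal degree.

The remaining $q$ choices consist of powers of one linear polynomial $t-b$. Each contributes $A^{\mathbf e}(z)\sum_g\chi(g(b))^j(vz)^{\deg g}$, where $g$ runs over monic polynomials prime to $t-b$. The sum over $g$ is $1$ for odd $j$, and $(1-vz)/(1-z/v)$ for even $j$.

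Put $P=A^{\mathbf e}$ for odd $j$, and $P=(1-vz)A^{\mathbf e}$ for even $j$. Put $j'=2\lfloor j/2\rfloor$. We have shown that $\bar P-qP$ is a symmetric polynomial of formal degree $j'$. The coefficients $P_l$ of $P$ are $O(v^2)$. Applying (1.1) to $P_l-P_{j'-l}$, for all $l\in\mathbb Z$, completes the proof. ∎

## 4. The local zeta integral

For even $n=|d|$, put
$$e(d)=v^{n/2}\sum_ic_i(d,\varepsilon)\,\varepsilon^iq^{-2i},\qquad E(y)=\sum_{|d|\text{ even}}e(d)\,y^d. \tag{4.1}$$
We will see in §5 that $E$ is the unramified zeta integral.

By (3.1), the polynomial $(1-\varepsilon vz)A_{d,\varepsilon}(z)$ takes the value $v^{n/2}e(d)$ at $z=\varepsilon v$. So $e(d)$ is independent of $\varepsilon$, by Corollary 3.5. The symmetry of this polynomial gives
$$a(j,d)=\begin{cases}v^{j-n/2}e(d),&n\text{ even},\\0,&n\text{ odd},\end{cases}\qquad\text{for } j\ge n. \tag{4.2}$$

**Theorem 4.1.** *For every odd $q$,*
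$$E(y)=\prod_{d\in\Delta}\frac1{1-q^{-1/2}y^d}\ \prod_{k\ge1}\frac1{(1-y^{2k\delta})(1-q^{-1}y^{2k\delta})}.$$
*Moreover $|\Phi(j,d,\varepsilon)|\le q^{C|d|}$ for an absolute constant $C$.*

Write $\operatorname{Log}E=\sum_d\ell(d)y^d$. The proof occupies the rest of this section.

### 4.1 Duality

**Lemma 4.2.** *For all $d$ we have $\overline{\ell(d)}=q\,\ell(d)$.*

*Proof.* Let $n$ be even and $c=1$. Multiply the generating series in $j$ of (3.2) by $1-z/v$, and evaluate at $z=v$. The left side becomes $v^{n/2}\overline{e(d)}$.

On the right, a term with $m_f$ not a square vanishes, because its quadratic $L$-function is a polynomial. A term with $m_f$ a square becomes $v^{n/2}\prod_pe_p((\operatorname{val}_pf_i)_{i=1}^4)$.

Hence $\bar E=\prod_pE_p(y^{\deg p})$, and the lemma follows from (1.2). ∎

### 4.2 Real roots

Let $s_{12}$ be the involution of $\mathbb Z^4$ given by
$$s_{12}d=d-(d_1+d_2-d_3-d_4)(e_1+e_2).$$
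Define $s_{il}$ similarly for the other pairs. These involutions act on series in $y$ through the exponents.

**Lemma 4.3.** *The series $H=(1-vy_1^2)(1-vy_1y_2)(1-vy_2^2)E$ is invariant under $s_{12}$.*

*Proof.* Let $\mathcal Z=\sum a(\mathbf d)z^{\mathbf d}$, in variables $z_0,\dots,z_4$. We regard series as functions on $\mathbb Z^5$, so that Laurent polynomials and lattice automorphisms act on them.

Let $\mathcal Z^+$ be the part with $j$ even. A subscript "odd" denotes the part with $n$ odd. By Corollary 3.5, $\mathcal Z_{\rm odd}=(\mathcal Z^+)_{\rm odd}$. Put $\sigma=s_1s_2$. Proposition 3.6 says that
$$(1-vz_1)(1-vz_2)\mathcal Z^+\ \text{ is $\sigma$-invariant},\qquad s_0\mathcal Z_{\rm odd}=z_0\mathcal Z_{\rm odd}.$$

The polynomial $\Pi=\prod_{i=1,2}(1-v^2z_i^2)(1-v^2z_0^2z_i^2)$ is $s_0$-invariant. Put $\Psi=\sigma(\Pi\mathcal Z_{\rm odd})$ and $s=\sigma s_0\sigma$. The two relations give
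$$s\Psi=z_0z_1z_2\Psi,\qquad\Psi=\prod_{i=1,2}(1-v^2z_0^2z_i^2)\cdot\Big[\prod_{i=1,2}(1+v/z_i)(1-vz_i)\cdot\mathcal Z^+\Big]_{\rm odd}. \tag{4.3}$$
Here $s$ fixes $z_0$, and
$$s(z_1)=(z_0z_2)^{-1},\qquad s(z_2)=(z_0z_1)^{-1},\qquad s(z_l)=z_0z_1z_2z_l\quad(l=3,4).$$

For each $d$, multiply the coefficient of $z^{(j,d)}$ by $v^{-j}$ and let $j\to\infty$ through even values. By (4.2), these coefficients stabilize, and $\mathcal Z^+$ tends to $E$, with $z_i=v^{1/2}y_i$. Multiplication by $z_0^2$ becomes multiplication by $v^{-2}$. Therefore $\Psi$ tends to
$$v(1-v^2)(z_1^{-1}+z_2^{-1})H.$$

The operator $(z_0z_1z_2)^{-1}s$ shifts $j$ by $d_3+d_4-d_1-d_2-1$. This shift is even on the support of $\Psi$ and independent of $j$. So the first identity in (4.3) passes to the limit, with $z_0$ replaced by $v^{-1}$. After this replacement $s$ acts as $s_{12}$, and $s(z_1^{-1}+z_2^{-1})=(z_1+z_2)/v$.

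We obtain $(z_1+z_2)(s_{12}H-H)=0$. For fixed $d_1+d_2$, $d_3$ and $d_4$, both $H$ and $s_{12}H$ have finitely many terms. So the factor $z_1+z_2$ can be cancelled. ∎

**Corollary 4.4.** *We have $\ell(d)=v$ for $d\in\Delta$, and $\ell(d)=0$ for $d\notin\Delta\cup\mathbb N\delta$.*

*Proof.* The series $H$ is supported on the monoid $\mathbb N^4\cap s_{12}\mathbb N^4$, of which $s_{12}$ is an automorphism. So $\operatorname{Log}H=\operatorname{Log}E-v(y_1^2+y_1y_2+y_2^2)$ is also $s_{12}$-invariant.

The involution $s_{12}$ fixes $\delta$ and $e_1+e_3$, and acts by
$$e_1+e_2\mapsto e_3+e_4-\delta,\qquad 2e_1\mapsto-2e_2,\qquad 2e_3\mapsto2\delta-2e_4 .$$
It follows that $s_{12}$ permutes $\Delta\smallsetminus\{2e_1,e_1+e_2,2e_2\}$. By symmetry, $\ell-v\mathbf 1_\Delta$ is invariant under all the $s_{il}$.

This function is supported in $\mathbb N^4$. In an orbit contained in its support, take $d$ with $|d|$ minimal. Then $d_i+d_l\le|d|/2$ for every pair, which forces $d\in\mathbb N\delta$. Such a $d$ is fixed by all the $s_{il}$. ∎

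### 4.3 Imaginary roots

Put $g(\zeta)=\sum_ka(k\boldsymbol\delta)\zeta^k$. By Lemma 3.2(4), $g=1+O(v^2)$. Define $a^\flat$ by
$$\sum_{\mathbf d}a^\flat(\mathbf d)z^{\mathbf d}=\mathcal Z/g(z^{\boldsymbol\delta}).$$
The relations (3.3) are invariant under translation by $\boldsymbol\delta$, so $a^\flat$ satisfies them. Also $a^\flat(0)=1$, and $a^\flat(k\boldsymbol\delta)=0$ for $k\ne0$.

Let $\|\mathbf d\|=\sqrt{(\mathbf d,\mathbf d)/2}$. This is a seminorm, invariant under the $s_i$, for which real roots have length $1$.

**Lemma 4.5.** *Let $\mathbf d\in\mathbb N^5$ have height $h$. Then $a^\flat(\mathbf d)$ is a polynomial in $\mathbb Z[v]$, independent of $q$. Its exponents are $\ge\|\mathbf d\|$ and congruent to $h$ modulo $2$. The absolute values of its coefficients sum to at most $3^h$.*

*Proof.* This is clear on $\mathbb N\boldsymbol\delta$. Otherwise, since $(\mathbf d,\boldsymbol\delta)=0$, some $b=(\mathbf d,\alpha_i)$ is positive. Then (3.3) expresses $a^\flat(\mathbf d)$ through vectors of smaller height, and
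$$\|\mathbf d-\alpha_i\|\ge\|\mathbf d\|-1,\qquad\|s_i\mathbf d\|=\|\mathbf d\|,\qquad\|s_i\mathbf d-\alpha_i\|^2=\|\mathbf d\|^2+b+1 .$$
All the assertions follow by induction. ∎

Define $e^\flat(d)$ and $E^\flat$ from $a^\flat$ by (4.2). Then
$$E=g(y^\delta)\,E^\flat. \tag{4.4}$$
By the Cauchy–Schwarz inequality, $\|\mathbf d\|\ge(\mathbf d,\alpha_0)/2=j-n/2$. Hence $e^\flat(d)\in\mathbb Z[v]$, with exponents congruent to $n/2$ modulo $2$.

**Lemma 4.6.** *At $v=0$ we have $\sum_ke^\flat(k\delta)\zeta^k=\prod_{l\ge1}(1-\zeta^{2l})^{-1}$.*

*Proof.* For a real root $\beta$ and $l\ge0$, let $\Lambda(\beta,l)$ be the coefficient of $v^l$ in
$$\sum_{k\in\mathbb Z}a^\flat(l\beta+k\boldsymbol\delta)\,\zeta^k .$$
By Lemma 4.5, no lower power of $v$ occurs. We have $\Lambda(\beta,0)=1$, and the series to be computed is $\lim_{l\to\infty}\Lambda(\alpha_0,l)$.

Let $l\ge1$, and suppose $(\beta,\alpha_i)=1$. Then
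$$\|l\beta-\alpha_i\|^2=l^2-l+1>(l-1)^2,\qquad\|ls_i\beta-\alpha_i\|^2=l^2+l+1>l^2 .$$
So (3.3) and Lemma 4.5 give $\Lambda(\beta,l)=0$ for odd $l$, and $\Lambda(\beta,l)=\Lambda(s_i\beta,l)$ for even $l$.

For $\beta=\alpha_i$, the same relations give
$$\Lambda(\alpha_i,l)=\Lambda(\alpha_i,l-1)+\zeta^l\Lambda(\boldsymbol\delta-\alpha_i,l).$$
The positive root $\boldsymbol\delta-\alpha_i$ is not simple and has height less than that of $\boldsymbol\delta$. So it descends to a simple root $\alpha_{i'}$ by reflections at nodes with pairing $1$.

The last term is therefore $0$ for odd $l$, and $\zeta^l\Lambda(\alpha_{i'},l)$ for even $l$. This system has a unique solution in power series, namely $\Lambda(\alpha_i,l)=\prod_{2\le2l'\le l}(1-\zeta^{2l'})^{-1}$. ∎

*Proof of Theorem 4.1.* By (4.4) and Corollary 4.4, $\operatorname{Log}E^\flat$ is supported on $\mathbb N\delta$ at $v=0$. Its coefficient at $k\delta$ is an even polynomial in $v$. By Lemma 4.6, the constant term of that polynomial is $1$ for even $k\ge2$ and $0$ for odd $k$.

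Since $\operatorname{Log}g=O(v^2)$, it follows that
$$b=\ell(k\delta)-\mathbf 1_{2\mid k}\,(1+v^2)=O(v^2).$$
Lemma 4.2 gives $\bar b=qb$, so $b=0$ by (1.1). Together with Corollary 4.4, this proves the product formula.

For the bound, recall that $0<v<1$. The coefficients of $E$ and $E^\flat$ grow at most exponentially in $|d|$, uniformly in $q$. By (4.4), so do those of $g$, and hence those of $\mathcal Z$. Lemma 3.2(2) and Corollary 3.5 then give $|\Phi|\le q^{C|d|}$. ∎

**Remark 4.7.** Setting $y_4=0$ in Theorem 4.1 leaves a finite product. So the phenomenon appears for $Q(u)=x_1\cdots x_k$ first at $k=4$, where the star with $k$ leaves ceases to be a Dynkin diagram of finite type.

## 5. The global integrals

Let $F$ be a number field and $\psi$ a nontrivial character of $F\backslash\mathbb A$. We write $[H]=H(F)\backslash H(\mathbb A)$.

### 5.1 The cusp form

Choose $D\in F^\times$ outside $\pm F^{\times2}$, with quadratic character $\chi_D$. Choose a Hecke character $\eta$ of finite order such that the set $S_0$ of places where $\eta(-1)=-1$ is nonempty. Class field theory provides one, and $|S_0|$ is even. Over $\mathbb Q$ one may take $D=5$ and $\eta$ of conductor $4$.

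Let $\omega_V$ and $\omega_D$ be the Weil representations of the metaplectic group $\mathrm{Mp}_2$ attached to $\psi$ and to the forms $Q$ and $Dw^2$. The diagonal torus acts by
$$\omega_V(b)f(u)=\mu(b)|b|^{5/2}f(bu),\qquad\omega_D(b)f(w)=\mu(b)\chi_D(b)|b|^{1/2}f(bw), \tag{5.1}$$
with the same genuine character $\mu$.

Let $\sigma$ be the space of theta series for $\omega_D$ formed from functions that are odd at the places of $S_0$ and even elsewhere. It is an irreducible cuspidal representation. Its Fourier coefficients are supported on $DF^{\times2}$. At a finite place $\mathfrak p$, the component $\sigma_{\mathfrak p}$ has a Whittaker functional of index $m$ only if $m\in DF_{\mathfrak p}^{\times2}$. For $m=D$ this functional is unique up to scalars, and is evaluation at $1$.

We use two standard facts about the theta correspondence.

- The theta lift of $\sigma$ to the split group $\mathrm O(V)$ is nonzero. It is cuspidal, because $\sigma$ has no nonzero Fourier coefficient at squares, so that its lift to $\mathrm O(Q_0)$ vanishes [PS, Ra].
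- At places of odd residue characteristic, an irreducible representation of $\mathrm O(V)$ corresponds to at most one irreducible representation of $\mathrm{Mp}_2$ (Howe duality, [Wa]).

Let $\pi$ be an irreducible summand of the lift of $\sigma$. By (5.1), the centre $\mu_2(\mathbb A)$ of $\mathrm O(V)(\mathbb A)$ acts on $\pi$ by $\chi_D\eta$. For $\varphi\in\pi$, a Schwartz function $f$ on $V(\mathbb A)$ and $m\in F$, put
$$I_m(f)=\int_{[\mathrm O(V)]}\varphi(g)\sum_{Q(u)=m}f(ug)\,dg .$$

**Lemma 5.1.** *We have $I_m=0$ unless $m\in DF^{\times2}$. There are a factorizable $\varphi\in\pi$ and a finite set $S$ of places, outside which all the data are unramified and the residue characteristic is odd, such that:*

1. *$f_S\mapsto I_D(f_S\otimes\mathbf 1^S)$ is nonzero, where $\mathbf 1^S=\bigotimes_{\mathfrak p\notin S}\mathbf 1_{V(\mathfrak o_{\mathfrak p})}$;*
2. *for every idele $b$ supported outside $S$,*
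$$I_D\big(f_S\otimes\mathbf 1^S(b\,\cdot)\big)=I_D(f_S\otimes\mathbf 1^S)\prod_{\mathfrak p\notin S}\chi_D(b_{\mathfrak p})\,|b_{\mathfrak p}|^{-2}\,\mathbf 1_{\mathfrak o_{\mathfrak p}}(b_{\mathfrak p}).$$

*Proof.* The $I_m(f)$ are the Fourier coefficients, at the identity, of the theta lift of $\varphi$ back to $\mathrm{Mp}_2$. These lifts are not all orthogonal to $\sigma$, by adjointness.

They are cuspidal. Indeed $I_0=0$, because $\varphi$ is cuspidal and the stabilizer of each $u$ with $Q(u)=0$ contains the unipotent radical of a proper parabolic subgroup.

By Howe duality, every irreducible summand of the space of lifts has local component $\sigma_{\mathfrak p}$ at each finite place of odd residue characteristic. So $I_m\neq0$ forces $m/D$ to be a square at all these places, hence a square in $F$. Since the space of lifts is nonzero and cuspidal, $I_D\ne0$ for some factorizable $\varphi$. This gives (1) for $S$ large.

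By uniqueness, the Whittaker function of the lift factors outside $S$. Its factor at $\mathfrak p$ takes the value $\mu(b)\chi_D(b)|b|^{1/2}\mathbf 1_{\mathfrak o_{\mathfrak p}}(b)$ on the torus. Comparing with (5.1) gives (2). ∎

We take
$$\phi(g,r)=\varphi(g)\,(\chi_D\eta)(r).$$
Since $\mathrm O(V)=\mathrm{SO}(V)\times\mu_2$, this generates an irreducible cuspidal representation of $G(\mathbb A)$. Let $\xi=\xi_S\otimes\bigotimes_{\mathfrak p\notin S}\xi^\circ_{\mathfrak p}$, with $\xi_S\in C_c^\infty(X^+(F_S))$.

### 5.2 Unfolding

*Proof of Theorem 1.1(1).* **Convergence.** By Theorem 4.1,
$$|\xi(u,x)|\le|x_1x_2x_3x_4|_{\mathbb A}^{-C}\,\xi'(u)\prod_i\xi''(x_i),$$
for continuous, compactly supported functions $\xi'$ on $V(\mathbb A)$ and $\xi''$ on $\mathbb A$. At the point $\gamma(g,r)$, the first factor equals $|r|^{-2C}$.

The sum $\sum_u\xi'(r\,ug)$ is at most $\max(1,|r|^{-5})$ times a function of moderate growth in $g$. The sum $\sum_{x_i\in F^\times}\xi''(r_ix_i)$ vanishes for large $|r_i|$ and is $O(|r_i|^{-1})$. As $\varphi$ decreases rapidly, $Z_\lambda$ converges absolutely when all $\operatorname{Re}\lambda_i$ are large.

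**Factorization.** Integrate first over the compact subgroup $[\mu_2]\subset[T]$. Since $\chi_D\eta$ restricts to the central character of $\pi$, this replaces $[\mathrm{SO}(V)]$ by $[\mathrm O(V)]$. Up to a positive constant,
$$Z_\lambda=\int_{[T]}(\chi_D\eta)(r)\,|r|^{5/2}\prod_i|r_i|^{\lambda_i}\sum_{x\in(F^\times)^4}I_{x_1x_2x_3x_4}\big(\xi(r\,\cdot\,,(r_ix_i)_i)\big)\,dr .$$
Here each function on a quadric is extended arbitrarily to a Schwartz function on $V(\mathbb A)$.

By Lemma 5.1, only those $x$ with $x_1x_2x_3x_4\in DF^{\times2}$ contribute. They form the $T(F)$-orbit of $x^0=(D,1,1,1)$, whose stabilizer has order $2$. So the integral unfolds to $T(\mathbb A)$, and it factors by Lemma 5.1(2).

**Unramified places.** Let $\mathfrak p\notin S$ have uniformizer $\varpi$ and norm $q$. The cosets in $T(F_{\mathfrak p})/T(\mathfrak o_{\mathfrak p})$ are indexed by the $d\in\mathbb Z^4$ with $|d|$ even. Only $d\in\mathbb N^4$ contribute. Put $h=|d|/2=\operatorname{val}r$ and $\varepsilon=\chi_D(\varpi)$.

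On the quadric $Q=D$ we have
$$\xi_{\mathfrak p}^\circ\big(ru,(r_ix_i^0)_i\big)=\sum_{i\le h}c_i(d,\varepsilon)\,\mathbf 1_{V(\mathfrak o_{\mathfrak p})}(r\varpi^{-i}u).$$
So the coset $d$ contributes
$$(\varepsilon\,\eta(\varpi))^h\,q^{-5h/2-\langle d,\lambda\rangle}\sum_ic_i(d,\varepsilon)\,\varepsilon^{h-i}q^{2(h-i)}=e(d)\,\eta(\varpi)^{|d|/2}q^{-\langle d,\lambda\rangle}.$$
The local factor is therefore $E$, evaluated at $y^d=\eta(\varpi)^{|d|/2}q^{-\langle d,\lambda\rangle}$. Theorem 4.1 gives the asserted product.

**The places of $S$.** The remaining factor $Z_S(\lambda)$ is an integral over a compact subset of $T(F_S)$, so it is entire.

The functional of Lemma 5.1(1) is integration over the quadric $Q=D$ against a continuous function, obtained from the periods of $\varphi$. Choose a point $u^0$ where this function is nonzero. Take $\xi_S\ge0$ nonzero, with small support near $(u^0,x^0)$.

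Only small neighborhoods of the points of $\mu_2(F_S)\subset T(F_S)$ then contribute. They contribute equally, by the choice of central character. Hence $Z_S(0)\ne0$. ∎

### 5.3 The natural boundary

*Proof of Theorem 1.1(2).* Let $\Omega=\{\operatorname{Re}\langle\delta,\lambda\rangle>0\}$. Every element of $\Delta$ has the form $k\delta+O(1)$, with boundedly many elements for each $k$. On a compact subset of $\Omega$, the factors of the product therefore tend to $1$ exponentially in $k$. So the product is meromorphic on $\Omega$, and it is not identically zero.

Its poles lie on the hyperplanes $\langle d,\lambda\rangle=\tfrac12$ with $d\in\Delta$, and $\langle\delta,\lambda\rangle=1/(2k)$. No $d\in\Delta$ is proportional to $\delta$.

Let $\rho$ be a non-real zero of the Dedekind zeta function of $F$ in the critical strip, and let $k$ be a multiple of the order of $\eta$. The factor $L^S(2k\langle\delta,\lambda\rangle,\eta^{4k})$ vanishes on the hyperplane
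$$\langle\delta,\lambda\rangle=\rho/(2k),$$
which lies in $\Omega$. This hyperplane is not among the polar ones, so $Z_\lambda$ vanishes along it.

The ordinates of the zeros $\rho$ are unbounded in both directions. So the numbers $\rho/(2k)$ accumulate at every point of $i\mathbb R$. Hence every neighborhood of a point of $\partial\Omega$ meets infinitely many of these hyperplanes. The divisor of a nonzero meromorphic function is locally finite, so no continuation across that point exists. ∎

*Proof of Theorem 1.2.* Fix $\mathfrak p\notin S$, and fix the test function at all other places so that $I_D\ne0$. Let $u_0\in V(F)$ satisfy $Q(u_0)=D$.

Unfolding $I_D$ expresses it as the integral of $f_{\mathfrak p}(u_0g)$ against $\mathcal L(\pi_{\mathfrak p}(g)\varphi_{\mathfrak p})$. Here $\mathcal L$ is a linear form on $\pi_{\mathfrak p}$ invariant under $\mathrm O(u_0^\perp)(F_{\mathfrak p})$.

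By the choice of central character, $\mathcal L$ is invariant under the stabilizer of $(u_0,x^0)$ in $G(F_{\mathfrak p})$, acting through $\pi_{\mathfrak p}\boxtimes(\chi_D\eta)_{\mathfrak p}$. So it defines a coefficient of this irreducible representation on the $G(F_{\mathfrak p})$-orbit of $(u_0,x^0)$. Extend it by zero to $X^+(F_{\mathfrak p})$.

By §5.2, its zeta integral against $\xi^\circ_{\mathfrak p}$ is a nonzero multiple of $E$, evaluated as there. We rescale $\mathcal L$ to make the multiple $1$.

By Theorem 4.1, $E$ is meromorphic on $\{y\in(\mathbb C^\times)^4:|y^\delta|<1\}$. It has poles there along the infinitely many distinct hypersurfaces $y^d=q^{1/2}$, with $d=e_1+e_2+k\delta$. A rational function has only finitely many polar components. ∎
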